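\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}

\title[Zero polynomials and the duplication formula]{Zero polynomials of Eisenstein series and the duplication formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $j$-invariants of the non-elliptic zeros of the Eisenstein series $E_k$ are the roots of a polynomial $\varphi_k$ with rational coefficients. In 2022, Gonz\'alez proved that $\varphi_k$ is irreducible when $k=12\cdot 2^{\ell}$. We give a short proof of this theorem by reducing the duplication formula for the Weierstrass $\wp$-function modulo $4$ and applying Eisenstein's criterion.
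\end{abstract}
\maketitle

\section{Introduction}
For even $k\geq 4$, write $E_k$ for the weight $k$ Eisenstein series on $\SL_2(\Z)$ with constant term $1$. Put $\Delta=(E_4^3-E_6^2)/1728$ and $j=E_4^3/\Delta$. The zero polynomial of $E_k$ is
\[
\varphi_k(X)=\prod_{\substack{E_k(z)=0\\ j(z)\neq 0,1728}}(X-j(z)),
\]
where $z$ runs through the upper half-plane modulo $\SL_2(\Z)$. The first non-constant one is $\varphi_{12}(X)=X-\frac{432000}{691}$. Computations of Gekeler \cite{gekeler} suggest that every non-constant $\varphi_k$ is irreducible, and Gonz\'alez \cite[Theorem 1]{gonzalez} confirmed this for an infinite family of weights. The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Gonz\'alez]\label{thm:main}
If $k=12\cdot 2^{\ell}$ for an integer $\ell\geq 0$, then $\varphi_k$ is irreducible over $\Q$.
\end{theorem}

We keep Gonz\'alez's idea of writing $G_k=2\zeta(k)E_k$ as a polynomial in $G_4$ and $G_6$ and studying the coefficients $2$-adically. Most of the work in \cite{gonzalez} goes into showing that these coefficients have odd denominators. This is done with a recurrence of Popa \cite{popa}, which comes from the Eichler--Shimura relations, and a series of estimates for binomial coefficients. A second recurrence, the von Staudt--Clausen theorem and Dumas' criterion then complete the proof. Chiriac and Jorza \cite{cj} have since obtained much sharper information about the same coefficients. They use Gonz\'alez's integrality theorem and a case analysis of three lacunary recurrences due to Romik and to Mertens and Rolen.

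Here the duplication formula for $\wp$ takes the place of all these recurrences. It gives integrality at once, because $4^m-1$ is odd. Its reduction modulo $4$ then gives the hypotheses of Eisenstein's criterion.

\section{Preliminaries}
Set
\[
A=-15G_4=-\frac{\pi^4}{3}E_4,\qquad B=-35G_6=-\frac{2\pi^6}{27}E_6 .
\]
These forms are algebraically independent, and the monomials $A^aB^b$ with $4a+6b=k$ are a basis of the space of modular forms of weight $k$ \cite[Ch.~VII, \S3.2]{serre}. The definition of $j$ gives
\begin{equation}\label{eq:j}
A^3=-\frac{\pi^{12}}{27}\,j\Delta,\qquad \frac{B^2}{A^3}=\frac{256}{j}-\frac{4}{27}.
\end{equation}
For $m\geq2$ put $c_m=(2m-1)G_{2m}$, and form the power series
\[
P=P(t)=1+\sum_{m\geq 2}c_mt^m\in\CC[A,B][[t]].
\]
In terms of $P$, the duplication formula reads as follows.

\begin{proposition}\label{prop:dup}
The series $P$ satisfies
\begin{equation}\label{eq:dup}
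P(4t)\,\bigl(P^3+At^2P+Bt^3\bigr)=(P^2-At^2)^2-8Bt^3P .
\end{equation}
\end{proposition}
\begin{proof}
Let $\wp$ be the Weierstrass function of the lattice $\Z z+\Z$, so that $(\wp,\wp'/2)$ parametrizes the curve $y^2=x^3+Ax+B$. Its Laurent expansion and duplication formula \cite[VI.3.5, VI.3.6 and III.2.3(d)]{silverman} are
\[
\wp(u)=\frac{P(u^2)}{u^2},\qquad
4\wp(2u)=\frac{(\wp(u)^2-A)^2-8B\wp(u)}{\wp(u)^3+A\wp(u)+B}.
\]
With $t=u^2$ we have $\wp(u)=P(t)/t$ and $4\wp(2u)=P(4t)/t$. Substitute these and clear denominators.
\end{proof}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. Eisenstein's criterion at $2$ says that a non-constant polynomial over $\Z_{(2)}$ is irreducible over $\Q$ if its leading coefficient is odd, its other coefficients are even, and its constant term is $2$ modulo $4$.

We also recall that the equation $S=t^2+S^2$ is solved in $\Z[[t]]$ by the generating function of the Catalan numbers,
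\begin{equation}\label{eq:catalan}
\frac{1-\sqrt{1-4t^2}}{2}=\sum_{m\geq1}C_{m-1}t^{2m},\qquad C_{m-1}=\frac{1}{2(2m-1)}\binom{2m}{m}.
\end{equation}
Write $\nu_2$ for the $2$-adic valuation and $s(m)$ for the number of ones in the binary expansion of $m$. Legendre's formula $\nu_2(m!)=m-s(m)$ shows that $\binom{2m}{m}$ has valuation $s(m)$. Hence
\begin{equation}\label{eq:valcat}
\nu_2(C_{m-1})=s(m)-1 .
\end{equation}

\section{Divisibility results}
Let $R$ be the polynomial ring $\Z_{(2)}[A,B]$. Both lemmas of this section are obtained by comparing coefficients in \eqref{eq:dup}.

\begin{lemma}\label{lem:int}
For every $m\geq 2$ we have $c_m\in R$.
\end{lemma}
\begin{proof}
Up to terms in $\Z[A,B,c_2,\dots,c_{m-1}]$, the coefficient of $t^m$ in \eqref{eq:dup} is $(4^m+3)c_m$ on the left and $4c_m$ on the right. Therefore
\[
(4^m-1)c_m\in\Z[A,B,c_2,\dots,c_{m-1}],
\]
where for $m=2$ the ring is $\Z[A,B]$. As $4^m-1$ is odd, the lemma follows by induction.
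\end{proof}

\begin{lemma}\label{lem:eis}
Let $n=2^{\ell}$ with $\ell\geq0$, and write the weight $12n$ form $c_{6n}\in R$ as
\begin{equation}\label{eq:w}
c_{6n}=\sum_{i=0}^{n}w_i\,A^{3(n-i)}B^{2i},\qquad w_i\in\Z_{(2)}.
\end{equation}
Then
\begin{enumerate}
\item[(i)] $w_n$ is odd and $w_0,\dots,w_{n-1}$ are even;
\item[(ii)] $w_0\equiv 2\pmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:int}, the identity \eqref{eq:dup} holds in $R[[t]]$, so we may reduce it modulo $4$. Put $Q=P^2+At^2$. Since $P(4t)\equiv 1$ and $(P^2-At^2)^2\equiv Q^2$, the reduction is $PQ+Bt^3\equiv Q^2$. The series $Q$ has constant term $1$, so it is a unit of $R[[t]]$. Dividing by it gives
\begin{equation}\label{eq:key}
P\equiv P^2+At^2-Bt^3Q^{-1}\pmod 4 .
\end{equation}

(i) Modulo $2$ we have $P^2\equiv 1+\sum_{m\geq2}c_m^2t^{2m}$. Thus the reductions of $Q$ and $Q^{-1}$ contain only even powers of $t$, and the reduction of $Bt^3Q^{-1}$ contains only odd powers. Taking the coefficient of $t^{2m}$ in \eqref{eq:key}, we find that
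\[
c_{2m}\equiv c_m^2\pmod 2\qquad(m\geq2).
\]
Since $c_3=-B/7\equiv B\pmod 2$ and $6n=3\cdot2^{\ell+1}$, it follows that $c_{6n}\equiv B^{2n}\pmod 2$.

(ii) Apply the ring homomorphism $R\to\Z/4\Z$ with $A\mapsto1$ and $B\mapsto0$ to the coefficients of $P$, and call the resulting series $1-S$. Then $S$ has constant term $0$, its coefficient of $t^{6n}$ is the class of $-w_0$, and \eqref{eq:key} becomes
\[
S=t^2+S^2 .
\]
This equation determines each coefficient of $S$ from the preceding ones, so $S$ is the reduction of \eqref{eq:catalan} modulo $4$. Hence $w_0\equiv-C_{3n-1}\pmod 4$. Finally $s(3n)=2$, so $\nu_2(C_{3n-1})=1$ by \eqref{eq:valcat}.
\end{proof}

\noindent\textit{Remark.} The statements of both lemmas are known, and our contribution is their derivation from \eqref{eq:dup}. Up to odd normalizing factors, Lemma \ref{lem:int} and Lemma \ref{lem:eis}(i) correspond to Theorem~7 and Lemma~10 of \cite{gonzalez}, where the latter is also proved by repeated squaring modulo $2$. Lemma \ref{lem:eis}(ii) is contained in \cite[Proposition 6(b)]{cj}, and it also follows from Hurwitz's determination of the denominators of the lemniscatic numbers \cite{hurwitz}. The recursion in Lemma \ref{lem:int} is the usual one for the Koenigs--Poincar\'e linearization of a map at a fixed point, here with multiplier $4$. Coffey \cite[Proposition 1]{coffey} compared coefficients in the duplication formula to obtain relations among the first few lemniscatic numbers. None of these results is assumed above.

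\section{Proof of Theorem \ref{thm:main}}
Let $k=12n$ with $n=2^{\ell}$, and put $F(Y)=\sum_{i=0}^{n}w_iY^i$, with $w_i$ as in \eqref{eq:w}. By Lemma~\ref{lem:eis} and Eisenstein's criterion, $F$ is irreducible over $\Q$ of degree $n$. The same is then true of $F(256X-\frac4{27})$. The constant term $F(-\frac4{27})$ of this polynomial is non-zero, being congruent to $w_0$ modulo $4$. Hence the reversed polynomial
\[
\Phi(X)=X^nF\Bigl(\frac{256}{X}-\frac{4}{27}\Bigr)
\]
is also irreducible of degree $n$.

It remains to identify $\Phi$. By \eqref{eq:w} and \eqref{eq:j},
\[
2(k-1)\zeta(k)E_k=c_{6n}=A^{3n}F\Bigl(\frac{B^2}{A^3}\Bigr)=\Bigl(-\frac{\pi^{12}}{27}\Delta\Bigr)^{n}\Phi(j).
\]
The form $\Delta$ has no zeros in the upper half-plane, and $j$ maps the upper half-plane modulo $\SL_2(\Z)$ bijectively onto $\CC$. So the roots of $\Phi$ are exactly the $j$-invariants of the zeros of $E_k$. Neither $0$ nor $1728$ is among them, because
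\[
\Phi(0)=256^nw_n\neq0,\qquad \Phi(1728)=1728^nw_0\neq0 .
\]
The roots of $\Phi$ are simple since $\Phi$ is irreducible. (So are the zeros of $E_k$, as $j$ is ramified only over $0$ and $1728$.) Therefore $\varphi_k=\Phi/F(-\frac4{27})$, which is irreducible over $\Q$. \qed

\end{document}
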